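\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb E}
\newcommand{\e}{\epsilon}

\title{A short proof of Samorodnitsky's bound\\ on $\ell_q$ norms of noisy functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Samorodnitsky showed that, for every $q>1$, the $\ell_q$ norm of a noisy nonnegative function on the boolean cube is at most the geometric mean of the $\ell_q$ norms of its conditional expectations on a random set of coordinates. We give a one-page proof of this theorem, for all $q>1$ and with the original density of the random set. The main estimate takes one binomial expansion for $q\le 2$, and one application of H\"older's inequality for $q\ge 2$.

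A separate short argument recovers the optimal density for every real $q\ge2$, which is due to Samorodnitsky for integer $q$ and to Abawonse, H\k{a}z{\l}a and O'Donnell in general.
\end{abstract}

\section{Introduction}

The subject of this note is an inequality that compares two ways of smoothing a function on the boolean cube: flipping its variables at random, and averaging over a random set of them.

Give $\{0,1\}^n$ the uniform measure, so that $\|f\|_q=(\E|f|^q)^{1/q}$. For $0\le\e\le1/2$, the noisy version of $f$ is $f_\e(x)=\E_z f(x+z)$, where the bits of $z$ are independent and each equals $1$ with probability $\e$. For $T\subseteq[n]$, the function $\E(f|T)$ is obtained by averaging $f$ over the variables outside $T$. We write $T\sim\lambda$ if the events $i\in T$ are independent and have probability $\lambda$.

For entropy, the two operations were compared in \cite{Sam16}. The version for norms is the main theorem of \cite{Sam18}. It has consequences for weight distributions and decoding of linear codes \cite{Sam18,HSS}.

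\begin{theorem}[Samorodnitsky \cite{Sam18}]
\label{thm:main}
Let $q>1$, $0\le\e\le1/2$ and $\lambda=(1-2\e)^{r(q)}$, where
\begin{equation}
\label{r}
r(q)=\frac{1}{2(q-1)\ln 2}\cdot
\begin{cases}
2^{3-q}\,(2^{q-1}-1), & 1<q\le2,\\
q, & q\ge2.
\end{cases}
\end{equation}
Then every nonnegative function $f$ on $\{0,1\}^n$ satisfies
\begin{equation}
\label{main}
\ln\|f_\e\|_q~\le~\E_{T\sim\lambda}\ln\|\E(f|T)\|_q .
\end{equation}
\end{theorem}

The proof in \cite{Sam18} has three stages. It establishes a logarithmic Sobolev inequality on two points, extends it to the cube, and then combines the semigroup method of \cite{Gross} with an induction on the dimension. Later it was shown that (\ref{main}) follows directly from its case $n=1$, by H\"older's inequality in \cite{Sam20} and by Minkowski's inequality in \cite{AHO}. This leaves the difficulty in dimension one. Both later papers prove sharper one-dimensional inequalities, but only for $q\ge2$, and by long arguments unless $q$ is $2$ or $\infty$. For $1<q<2$ the only proof we know is the original one, in which the two-point inequality is verified through two changes of variable and three differentiations.

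Our proof does without this two-point analysis. We differentiate the $q$th moment of $1+tX$ once, for an arbitrary symmetric random variable $X$ in $[-1,1]$, and bound the derivative in a few lines for each range of $q$. The two expressions in (\ref{r}) then arise as slopes of chords of concave functions. Since $X$ is arbitrary, the estimate applies as it stands to any one coordinate of a function of $n$ variables, and no further inequality is needed to pass to higher dimensions.

\begin{remark}
Several ingredients come from earlier work. Treating the coordinates one at a time follows \cite{Sam20}. The ratio of $\ln\E(1+tX)^q$ to $\ln\E(1+X)^q$ is studied in \cite{AHO}, where it is used for the case $n=1$ over general alphabets. For two-valued $X$, the inequality $th'\ge rh$ proved below is equivalent to the two-point inequality of \cite{Sam18}. Our chord bound, and our use of H\"older's inequality for $q\ge2$, appear in its proof there in other variables. The positivity of the even binomial coefficients is familiar from the usual proof of Bonami's two-point inequality (see \cite[Chapter 9]{OD}). What is added here is the observation that this positivity settles the harder range $1<q<2$, and the direct treatment of general $X$, which removes the remaining computations.
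\end{remark}

\subsection{The optimal density for $q\ge2$}

For $q\ge2$ the smallest admissible $\lambda$ is known, and it too can be obtained quickly. The proof of Theorem~\ref{thm:main} does not use this.

\begin{proposition}[\cite{Sam20} for integer $q$, \cite{AHO} for real $q$]
\label{pro:sharp}
For every real $q\ge2$, inequality (\ref{main}) holds with $\lambda$ replaced by
\[
\lambda^*=1+\frac{1}{q-1}\log_2\big(\e^q+(1-\e)^q\big).
\]
\end{proposition}

The indicator of a point gives equality. The approach of \cite{Sam20} is to prove that $\ln F(e^z)$ is concave in $z$, where $F(x)=\ln\frac{(1+x)^q+(1-x)^q}{2}$. This is done by checking the signs of the coefficients of a polynomial of degree $2q+1$. The approach of \cite{AHO} is an optimization over distributions in several steps, and it also covers general product spaces, which we do not consider. We prove instead that $\ln F'(e^z)$ is concave, by writing $1/F'(e^z)$ as a sum of two log-convex functions.

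Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:sharp} that of Proposition~\ref{pro:sharp}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Fix $q>1$, and put $r=r(q)$ and $\rho=1-2\e$, so that $\lambda=\rho^r$. A random variable $X$ is \emph{symmetric} if it has the same distribution as $-X$.

\begin{lemma}
\label{lem:X}
Let $X$ be a symmetric random variable taking finitely many values in $[-1,1]$, and let $h(t)=\ln\E(1+tX)^q$. Then $h(t)\le t^r h(1)$ for $0\le t\le1$.
\end{lemma}

We first derive the theorem from the lemma. If $f\equiv0$, both sides of (\ref{main}) are $-\infty$, so let $f\not\equiv0$. Let $A_i$ be the operator that averages over the $i$th variable, and let $N_i=A_i+\rho(I-A_i)$ be the noise in that variable. These operators commute and preserve nonnegativity and expectation, and $f_\e=N_1\cdots N_nf$.

Take a nonnegative $g\not\equiv0$ on the cube and put $u=A_ig$. Choose a point $x$ with probability proportional to $u(x)^q$, and let
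\[
X=\frac{g(x)}{u(x)}-1=\frac{g(x)-g(x+e_i)}{g(x)+g(x+e_i)}\in[-1,1],
\]
where $e_i$ is the $i$th unit vector. Flipping $x_i$ preserves $u$ and reverses the sign of $X$, so $X$ is symmetric. Since $g$ vanishes wherever $u$ does,
\[
\E(1+tX)^q=\frac{\|u+t(g-u)\|_q^q}{\|u\|_q^q}.
\]
Thus the inequality $h(\rho)\le\lambda h(1)$ given by the lemma says that
\begin{equation}
\label{one}
\ln\|N_ig\|_q~\le~\lambda\ln\|g\|_q+(1-\lambda)\ln\|A_ig\|_q .
\end{equation}

Now let $T\sim\lambda$, and set $B_i=I$ if $i\in T$ and $B_i=A_i$ otherwise. Apply (\ref{one}) to $g=B_1\cdots B_{i-1}N_{i+1}\cdots N_nf$, which is independent of $B_i$, and take expectations:
\[
\E_T\ln\|B_1\cdots B_{i-1}N_i\cdots N_nf\|_q~\le~\E_T\ln\|B_1\cdots B_iN_{i+1}\cdots N_nf\|_q .
\]
Chaining these inequalities for $i=1,\dots,n$ gives (\ref{main}), because $B_1\cdots B_nf=\E(f|T)$. \qed

\subsection{Proof of Lemma~\ref{lem:X}}

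Let $0<t<1$, $Y=1+tX$ and $H=H(t)=\E Y^q=e^{h(t)}$. Since $\E Y=1$ and $0<Y<2$, we have $1\le H\le2^{q-1}$. Hence $0\le h\le L$, where $L=(q-1)\ln2$. We claim that
\begin{equation}
\label{ode}
th'~\ge~\phi(h),\qquad\text{where}\quad
\phi(y)=
\begin{cases}
2\,(1-e^{-y}), & 1<q\le2,\\
q\,(1-e^{-y/(q-1)}), & q\ge2.
\end{cases}
\end{equation}

\subsubsection{The case $1<q\le2$}
The odd moments of $X$ vanish, so
\[
H=1+\sum_{k\ge1}\binom{q}{2k}\,\E X^{2k}\cdot t^{2k}.
\]
All the coefficients are nonnegative, since exactly $2k-2$ of the factors in $q(q-1)\cdots(q-2k+1)$ are nonpositive. Differentiating term by term gives $tH'\ge2(H-1)$. Dividing by $H$ gives (\ref{ode}).

\subsubsection{The case $q\ge2$}
Let $\theta=1/(q-1)\le1$. By H\"older's inequality and $\E Y=1$, we have $\E Y^{q-1}=\E\big[Y^{\theta}(Y^q)^{1-\theta}\big]\le H^{1-\theta}$. Therefore
\[
tH'=q\,\E\big[Y^{q-1}(Y-1)\big]~\ge~q\,(H-H^{1-\theta}).
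\]
Dividing by $H$ again gives (\ref{ode}).

\medskip
In both cases $\phi$ is concave, $\phi(0)=0$, and $\phi(L)/L$ is the number $r$ in (\ref{r}). So $\phi(y)\ge ry$ on $[0,L]$, and (\ref{ode}) yields $th'\ge rh$. This means that $t^{-r}h(t)$ is nondecreasing on $(0,1)$. The lemma follows, since $h$ is continuous on $[0,1]$. \qed

\section{Proof of Proposition~\ref{pro:sharp}}
\label{sec:sharp}

For $\e=0$ and $\e=1/2$ the claim is an identity, so let $0<\rho=1-2\e<1$. The function $F(x)=\ln\frac{(1+x)^q+(1-x)^q}{2}$ has $F(0)=0$ and $F'>0$ on $(0,1)$, and $\lambda^*=F(\rho)/F(1)\in(0,1)$. It is enough to prove
\begin{equation}
\label{two}
F(\rho x)\le\lambda^*F(x)\qquad\text{for } 0\le x\le1 .
\end{equation}
Indeed, for $X$ as in Lemma~\ref{lem:X}, symmetry, (\ref{two}) and Jensen's inequality give
\[
\E(1+\rho X)^q=\E e^{F(\rho|X|)}\le\E e^{\lambda^*F(|X|)}\le\big(\E e^{F(|X|)}\big)^{\lambda^*}=\big(\E(1+X)^q\big)^{\lambda^*}.
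\]
That is, $h(\rho)\le\lambda^*h(1)$, and the derivation of (\ref{main}) in Section~\ref{sec:main} applies with $\lambda^*$ in place of $\lambda$.

To prove (\ref{two}), put $m=q-1\ge1$ and write $x\in(0,1)$ as $x=e^z=\tanh s$. Then $\frac{1+x}{1-x}=e^{2s}$, so
\begin{equation}
\label{sum}
\frac{q}{F'(x)}=\frac{(1+x)^{m+1}+(1-x)^{m+1}}{(1+x)^m-(1-x)^m}=x+\coth(ms).
\end{equation}
Both summands on the right are log-convex functions of $z$. This is clear for the first. For the second,
\[
\frac{d}{dz}\ln\coth(ms)=-m\,\frac{\sinh(2s)}{\sinh(2ms)},
\]
and this is nondecreasing in $s$, hence in $z$, because
\[
\frac{d}{ds}\ln\frac{\sinh(2s)}{\sinh(2ms)}=\frac{2}{\tanh(2s)}-\frac{2m}{\tanh(2ms)}\le0
\]
by the concavity of $\tanh$ on $[0,\infty)$.

A sum of log-convex functions is log-convex, so (\ref{sum}) shows that $\ln F'(e^z)$ is concave. Since $\ln\rho<0$, it follows that $F'(\rho x)/F'(x)$ is nondecreasing in $x$. We finish as in the monotone form of l'H\^opital's rule. Let $D(x)=F(\rho x)-\lambda^*F(x)$. Then $D'/F'$ is nondecreasing, so $D'$ can change sign only from negative to positive. As $D(0)=D(1)=0$, we get $D\le0$ on $[0,1]$, which is (\ref{two}). \qed

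\begin{thebibliography}{9}

\bibitem{AHO}
O.~Abawonse, J.~H\k{a}z{\l}a and R.~O'Donnell, ``Generalized Samorodnitsky noisy function inequalities, with applications to error-correcting codes,'' arXiv:2508.06940, 2025.

\bibitem{Gross}
L.~Gross, ``Logarithmic Sobolev inequalities,'' \emph{Amer. J. Math.}, vol.~97, pp.~1061--1083, 1975.

\bibitem{HSS}
J.~H\k{a}z{\l}a, A.~Samorodnitsky and O.~Sberlo, ``On codes decoding a constant fraction of errors on the BSC,'' in \emph{Proc. 53rd ACM Symposium on Theory of Computing}, 2021.

\bibitem{OD}
R.~O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Sam16}
A.~Samorodnitsky, ``On the entropy of a noisy function,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, 2016. arXiv:1508.01464.

\bibitem{Sam18}
A.~Samorodnitsky, ``An upper bound on $\ell_q$ norms of noisy functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~2, pp.~742--748, 2020. arXiv:1809.09696.

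\bibitem{Sam20}
A.~Samorodnitsky, ``An improved bound on $\ell_q$ norms of noisy functions,'' arXiv:2010.02721, 2020.

\end{thebibliography}

\end{document}
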